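# Tight key rate for decoy-state quantum key distribution with asymmetric, partially characterized detector efficiencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real BB84 receivers have efficiencies that depend on the basis, the bit and the optical mode, and an eavesdropper can exploit all three. Existing security proofs for such receivers lose key at first order in the uncharacterized mismatch. We determine the worst-case single-photon entropy for receivers whose basis asymmetry is bounded by any factor $\kappa$ and whose bit mismatch is bounded by any $\Delta<1$. The basis choice may be active or passive, and any number of photons may reach the receiver. The basis asymmetry only rescales the error rate, the bit mismatch costs $O(\Delta^2)$, and an explicit attack meets the bound up to a dark-count correction. We also prove a composable finite-key formula that attains this rate asymptotically against coherent attacks. With 5% efficiency tolerance and 2% errors, the certified entropy rises from 0.21 to 0.84 bits per single-photon detection.

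## Introduction

Quantum key distribution (QKD) began with the protocol of Bennett and Brassard [1]. Practical transmitters use attenuated lasers, and the decoy-state method [2] protects their multiphoton pulses against photon-number splitting. Liu *et al.* [3] ran the 4-intensity protocol of Ref. [4] on a receiver whose $Z$ basis was 2 or 10 times as efficient as its $X$ basis. They obtained 1.9 to 33.2 times the key rate of 3-intensity protocols.

Their analysis identifies the phase-error rate of $Z$ with the error rate observed in $X$. With unequal efficiencies this step needs a proof, because Eve chooses the photon number and the mode of the light that reaches Bob [5,6]. The known proofs fall into three groups.

- **Known, mode-independent efficiencies.** Bochkov and Trushechkin [7] found the tight rate when Bob receives at most one photon, and Trushechkin [8] bounded the multiphoton case. Ivchenko *et al.* [9] treat large mismatch in passive receivers, assuming at most one photon and collective attacks. The passive finite-key proofs of Refs. [10,11] require equal efficiencies within each basis.
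- **Efficiencies influenced by Eve, asymptotic keys.** The bounds of Refs. [12,13] lose key linearly in the mismatch, even on a noiseless channel.
- **Efficiencies influenced by Eve, finite keys.** Tupkary *et al.* [14] add a term linear in the mismatch to the phase-error rate, and recent analyses build on this bound [15]. Its passive counterpart [16] gives no key at large mismatch [9]. The numerical frameworks of Ref. [17] also pay at first order.

Here we solve the worst-case problem for a class of receivers with arbitrarily large, mode-dependent mismatch. The main new step is an operator inequality that reduces any optical input to one qubit, using the first photon registered in the key basis. It needs no estimate of Bob's photon number. We then find the exact entropy, give a matching attack, and derive a finite key length that is linear in the observed counts. All numbers below are hand evaluations of closed formulas. No new experiment or simulation is reported.

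## Theory

We write $\log=\log_2$, $h$ for the binary entropy, and $\phi=|\phi\rangle\langle\phi|$. Eve's system and Bob's input are taken to be finite dimensional. No bound depends on these dimensions, so the general case follows by truncation and continuity.

**Source and receiver.** Alice sends ideal BB84 states on phase-randomized coherent pulses. A photon at Bob has the state space $\mathbb C^2\otimes\mathcal K$, where $\mathcal K$ describes arrival time, frequency and spatial mode. Detector $b\in\{0,1,+,-\}$ registers it with the operator $M_b=|b\rangle\langle b|\otimes F_b$. The efficiency operators $F_b\ge0$ include any beam splitter and need not commute.

The detectors are memoryless threshold detectors. On $n$ photons, the event that a set of them registers no photon has the operator $(1-\sum_bM_b)^{\otimes n}$, with the sum taken over that set. The two bases are in use with probabilities $g_Z$ and $g_X$. An active receiver has $g_Z+g_X=1$, and a passive one has $g_Z=g_X=1$.

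With $\bar F=(F_0+F_1)/2$, we assume the following.

- **(R1)** $-\Delta\bar F\le(F_0-F_1)/2\le\Delta\bar F$, where $0\le\Delta<1$.
- **(R2)** $F_\pm\ge\bar F/\kappa$, where $\kappa\ge1/(1-\Delta^2)$. The last condition can always be met by increasing $\kappa$.
- **(R3)** Dark counts are independent of the light. The $Z$ pair fires in the dark with probability at most $d_Z<1$, and each $X$ detector with probability at least $d_X<1$. The value $d_X=0$ is allowed.

Eve may choose the $F_b$ and the dark-count probabilities in every round within these limits. Her choice is a classical input to the receiver, and each inequality below holds for each choice.

A *$Z$ click* means that at least one $Z$ detector fires, with a random bit assigned to a double click. In a round prepared in $Z$, a *wrong click* is a $Z$ click with the wrong bit. In a round prepared in $X$, it means that the detector orthogonal to Alice's state fires, whatever the other detectors do.

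A single-photon emission is equivalent to Alice keeping a qubit $A$ of a maximally entangled pair. Put $M_Z=M_0+M_1$ and, on $n$ photons,

$$
\mathsf Y=1-(1-M_Z)^{\otimes n},\qquad 
\mathsf T=\sum_{x=\pm}|x\rangle\langle x|_A\otimes\big[1-(1-M_{-x})^{\otimes n}\big].
$$

The operators $\mathsf C$ of a $Z$ click and $\mathsf W$ of a wrong $X$ click then obey

$$
g_Z\mathsf Y\le\mathsf C\le g_Z[d_Z+(1-d_Z)\mathsf Y],\qquad 
\mathsf W\ge g_X[d_X+(1-d_X)\mathsf T]. \tag{1}
$$

**From many photons to one qubit.** Reading a multiphoton input through one of its photons goes back to the universal squash model [18]. Choosing the first *registered* photon lets us handle mismatch with no additive penalty. For $v=\pm1$ define

$$
|\phi_v\rangle=\big(\sqrt{1-v\Delta}\,|0\rangle-\sqrt{1+v\Delta}\,|1\rangle\big)/\sqrt2 .
$$

**Lemma 1.** There are completely positive maps $\Lambda_{\pm1}$, from qubit operators to operators on $A$ and Bob's input, such that

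$$
\sum_v\Lambda_v(|a\rangle\langle a|)=|a\rangle\langle a|_A\otimes\mathsf Y\quad(a=0,1),\qquad
\sum_v\Lambda_v(\phi_v)\le\kappa(1-\Delta^2)\,\mathsf T. \tag{2}
$$

*Proof.* Let $G_v=\frac12[\bar F+v(F_0-F_1)/(2\Delta)]$, or $G_v=\bar F/2$ if $\Delta=0$. By (R1), $G_v\ge0$. Moreover,

$$
\bar F=\sum_vG_v,\qquad F_z=\sum_v[1+(-1)^zv\Delta]\,G_v\quad(z=0,1).
$$

For $r\in\{0,1\}$ define a map from $A$ and one photon's polarization to a qubit,

$$
K_{rv}=\sum_{a=0,1}\sqrt{1+(-1)^av\Delta}\;|a\rangle\langle a,a\oplus r| .
$$

On $n$ photons set

$$
\Lambda_v(O)=\sum_{i=1}^n\sum_{r=0,1}(1-M_Z)^{\otimes(i-1)}\otimes\big[K_{rv}^\dagger OK_{rv}\otimes G_{(-1)^rv}\big]_{A,i}\otimes1^{\otimes(n-i)}.
$$

These maps are completely positive. We use the telescoping identity

$$
\sum_{i=1}^n(1-M)^{\otimes(i-1)}\otimes M\otimes1^{\otimes(n-i)}=1-(1-M)^{\otimes n}. \tag{3}
$$

For $O=|a\rangle\langle a|$, the bracket summed over $r$ and $v$ equals $|a\rangle\langle a|_A\otimes M_Z$. Equation (3) then gives the first claim.

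For the second claim, note that

$$
K_{rv}^\dagger|\phi_v\rangle=\sqrt{1-\Delta^2}\,\big(|0,r\rangle-|1,1\oplus r\rangle\big)/\sqrt2 .
$$

For $r=0,1$ these two Bell vectors span the subspace in which the $X$ values of $A$ and the photon differ. With $O=\phi_v$, the bracket therefore sums to

$$
\kappa(1-\Delta^2)\sum_x|x\rangle\langle x|_A\otimes M'_{-x},\qquad M'_x=|x\rangle\langle x|\otimes\bar F/\kappa .
$$

Since $\langle x|\mathrm{diag}(1+v\Delta,1-v\Delta)^{-1}|x\rangle=1/(1-\Delta^2)$, we have

$$
(1-\Delta^2)|x\rangle\langle x|\le\mathrm{diag}(1+v\Delta,1-v\Delta).
$$

Tensoring with $G_v$, summing over $v$ and using $1/\kappa\le1-\Delta^2$ gives $M'_x\le M_Z$. Tensor products of positive operators preserve order. We may therefore replace $1-M_Z$ by the larger operator $1-M'_{-x}$ in the first $i-1$ factors. By Eq. (3), the sum over $i$ becomes $1-(1-M'_{-x})^{\otimes n}$. This is at most $1-(1-M_{-x})^{\otimes n}$, because $M'_{-x}\le M_{-x}$ by (R2). ∎

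The $\Lambda_v$ are the adjoints of an instrument that outputs a sign $v$ and a qubit. By the first identity in Eq. (2), measuring that qubit in $Z$ reproduces the joint state of Alice's bit and all other systems, on the event that the $Z$ pair registers a photon.

**The qubit problem.** Let $\phi=\phi_{+1}$, $\lambda>0$ and $0<t\le1/2$. Define

$$
2^{-c_t(\lambda)}=\sup_\tau\mathrm{tr}\big(\tau^{t/2}\,2^{-t\lambda\phi}\,\tau^{t/2}\big)^{1/t},\qquad
2^{-c_0(\lambda)}=\sup_\tau\mathrm{tr}\,2^{\log\tau-\lambda\phi}, \tag{4}
$$

where $\tau$ runs over full-rank diagonal qubit states. A bit flip shows that $\phi_{-1}$ gives the same values.

**Lemma 2.** As $t\downarrow0$, $c_t(\lambda)$ increases to $c_0(\lambda)$. For $0\le t\le1/2$,

$$
c_t(\lambda)\ge1+\log(1-\Delta^2)-\log\big(1+2^{-\lambda}+2\Delta^22^{-\lambda/2}\big). \tag{5}
$$

*Proof.* Put $L=\lambda\ln2/2$ and $\tau=\exp(u\sigma_z)/(2\cosh u)$. Then $2^{-\lambda\phi}=\exp(-L+L\,\vec n\cdot\vec\sigma)$ for a unit vector $\vec n$ with $n_z=\Delta$. The matrix $\exp(tu\sigma_z/2)\exp(tL\,\vec n\cdot\vec\sigma)\exp(tu\sigma_z/2)$ has determinant one. Its eigenvalues are $\exp(\pm tR_t)$, where

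$$
\cosh tR_t=\tfrac{1+\Delta}2\cosh t(u+L)+\tfrac{1-\Delta}2\cosh t(u-L).
$$

Hence

$$
2^{-c_t}=\mathrm e^{-L}\sup_u\frac{\cosh R_t}{\cosh u}. \tag{6}
$$

The same formula holds at $t=0$ with $R_0=(u^2+2\Delta uL+L^2)^{1/2}=\lim_{t\to0}R_t$.

For $m\ge1$ the function $x\mapsto\cosh(m\,\mathrm{arccosh}\,x)$ is convex, since its derivative $m\sinh m\theta/\sinh\theta$ increases with $\theta=\mathrm{arccosh}\,x$. By Jensen's inequality, $R_t$ is nondecreasing in $t$. The ratios in Eq. (6) extend continuously to $u=\pm\infty$ and converge there as well. Dini's theorem gives $c_t\uparrow c_0$.

It remains to prove Eq. (5) at $t=1/2$. With $\Theta=(1-\Delta^2)(\cosh L-1)/2$, the double-angle formula gives

$$
\frac{\cosh R_{1/2}}{\cosh u}=\cosh L-\Theta+\Theta\,\mathrm{sech}\,u+\Delta\sinh L\tanh u .
$$

Since $\mathrm{sech}^2u+\tanh^2u=1$, the right side is at most

$$
\cosh L-\Theta+\sqrt{\Theta^2+\Delta^2\sinh^2L}\le\cosh L+\frac{\Delta^2\sinh^2L}{2\Theta}=\frac{\cosh L+\Delta^2}{1-\Delta^2}.
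$$

Inserting this in Eq. (6) gives Eq. (5). ∎

If Eve purifies a qubit state $\sigma$, the entropy of its $Z$ value given her system is $\mathcal C(\sigma)=\min_\tau D(\sigma\|\tau)$, with $\tau$ diagonal [19]. Ref. [7] minimized this quantity for known efficiencies. For our class of receivers the relevant function is

$$
\Phi_\Delta(e)=\min\{\mathcal C(\sigma):\langle\phi|\sigma|\phi\rangle\le(1-\Delta^2)e\}.
$$

The Gibbs variational principle gives $\min_\sigma[\mathcal C(\sigma)+\lambda\langle\phi|\sigma|\phi\rangle]=c_0(\lambda)\ge0$. Since $\mathcal C$ is convex and continuous, the minimax theorem gives

$$
\Phi_\Delta(e)=\sup_{\lambda>0}\big[c_0(\lambda)-\lambda(1-\Delta^2)e\big]. \tag{7}
$$

For $0<e<1/2$, choose $2^{-\lambda}=e/(1-e)$ in Eqs. (5) and (7). This yields

$$
\Phi_\Delta(e)\ge1-h(e)-\log\frac{1+\Delta^2}{1-\Delta^2}. \tag{8}
$$

The definition also gives $\Phi_\Delta(0)=h\big(\frac{1-\Delta}2\big)$. It shows that $\Phi_\Delta(e)>0$ exactly when no diagonal state is feasible, that is, when $e<1/[2(1+\Delta)]$.

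**Single-photon entropy.** Given that Alice emits one photon, let $s_1$ be the probability of a $Z$ click and $w_1$ that of a wrong $X$ click. Following the idea of trusted dark counts [20], define

$$
y=\frac{s_1/g_Z-d_Z}{1-d_Z},\qquad w=\frac{w_1/g_X-d_X}{1-d_X}.
$$

Let $H(Z|E)$ be the entropy of Alice's $Z$ bit given Eve's system, conditioned on a single-photon emission and a $Z$ click.

**Theorem 1.** For every receiver obeying (R1)–(R3) and every attack with $y>0$,

$$
s_1H(Z|E)\ge g_Z\,y\,\Phi_\Delta(\kappa w/y). \tag{9}
$$

Conversely, let $0<y\le(1-\Delta)/3$, $w\ge0$ and $\Phi_\Delta(\kappa w/y)>0$. Some receiver in the class and some attack produce these values, with equality in Eq. (9) if $d_Z=0$. For $d_Z>0$ the two sides differ by at most $g_Zy[\delta+(1+\delta)h(\frac\delta{1+\delta})]$, where $\delta=3d_Z/(1-\Delta)$.

*Proof.* Apply the instrument of Lemma 1, and let $\sigma_v$ be the unnormalized output qubits. Tell Eve whether a photon was registered, and give her $v$ and a purification of the qubit. This can only lower the entropy. Clicks caused by dark counts alone contribute a nonnegative amount. For every $\lambda$, Eqs. (1) and (2) then give

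$$
s_1H(Z|E)\ge g_Z\sum_v\big[c_0\,\mathrm{tr}\,\sigma_v-\lambda\langle\phi_v|\sigma_v|\phi_v\rangle\big]\ge g_Z\big[c_0y-\lambda\kappa(1-\Delta^2)w\big].
$$

Equation (7) proves Eq. (9).

The converse extends the time-shift attack [5]. Take two modes $|v\rangle$, dark counts at their limits, and

$$
F_z=\tfrac13\sum_v[1+(-1)^zv\Delta]\,|v\rangle\langle v|,\qquad F_\pm=\frac1{3\kappa}.
$$

This is a valid receiver obeying (R1)–(R3). Put $e=\kappa w/y$ and let $\sigma$ attain $\Phi_\Delta(e)$. The constraint on $\sigma$ is tight, since otherwise convexity would make $\sigma$ a global minimizer, with $\mathcal C(\sigma)=0$.

Set $\tilde\sigma=D^{-1/2}\sigma D^{-1/2}$ with $D=\mathrm{diag}(1+\Delta,1-\Delta)$. Embed it in $A$, polarization and mode by $\iota_{+1}|a\rangle=|a,a,+1\rangle$ and $\iota_{-1}|a\rangle=|1-a,1-a,-1\rangle$. Consider

$$
\rho=\frac{3y}2\sum_v\iota_v\,\tilde\sigma\,\iota_v^\dagger .
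$$

Its marginal on $A$ is proportional to the identity, and its trace is at most $3y/(1-\Delta)\le1$. Complete it to a normalized state by adding a maximally mixed $A$ with vacuum at Bob. Alice's marginal is then maximally mixed, so Eve can create this state and keep its purification. Direct evaluation gives

$$
\langle\mathsf Y\rangle=y\,\mathrm{tr}(D\tilde\sigma)=y,\qquad
\langle\mathsf T\rangle=\frac y\kappa\langle-|\tilde\sigma|-\rangle=\frac{y\,\langle\phi|\sigma|\phi\rangle}{\kappa(1-\Delta^2)}=w .
$$

When a photon is registered in $Z$, Eve knows $v$ and holds a purification of $\sigma$. The entropy is then $\mathcal C(\sigma)$. When she sends vacuum, she knows Alice's bit. The remaining $Z$ clicks are dark counts that accompany an unregistered photon, and they have weight at most $g_Z\delta y$. Bounding their entropy by one bit and adding the entropy of mixing gives the stated difference. ∎

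Eve can also apply a recorded bit flip to $A$ with any probability. This adds $Z$ errors but changes neither $y$, $w$ nor the entropy. Knowing the $Z$ error rate therefore does not improve Eq. (9).

**Finite size.** We use Rényi entropies weighted by the observed events, as in quantum probability estimation and recent entropy accumulation methods [21]. Here the required bound can be proved directly.

Fix $0<t\le1/2$ and $\beta=1/(1-t)$. For an unnormalized state $\sum_z|z\rangle\langle z|\otimes\rho_z$ of a string and Eve's system, let

$$
J=\inf_{\sigma_E}\Big[\sum_z\mathrm{tr}\big(\sigma_E^{-t/2}\rho_z\,\sigma_E^{-t/2}\big)^\beta\Big]^{1/\beta},
$$

with the infimum over states $\sigma_E$. For normalized states, $J=2^{-t\tilde H^\uparrow_\beta(Z|E)}$, where $\tilde H^\uparrow_\beta$ is the sandwiched conditional entropy. We need four facts.

- **(J1)** Giving Eve more information cannot decrease $J$. If she receives a classical label, $J$ becomes the sum of its values over that label [22].
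- **(J2)** Appending an independent uniform bit multiplies $J$ by $2^{-t}$.
- **(J3)** Replacing each $\rho_z$ by a smaller positive operator cannot increase $J$. Publishing an $l$-bit function of $z$ multiplies $J$ by at most $2^{tl}$.
- **(J4)** Strongly two-universal hashing to $\ell$ bits leaves the key, on average, within trace distance $2^{t\ell}J$ of a uniform key independent of Eve.

Facts (J2) and (J3) follow from the definition. For the second part of (J3), tensor $\sigma_E$ with the maximally mixed state of the message. Fact (J4) follows from Dupuis's theorem [23], which bounds the expected trace norm by $2^{2/\beta-1}2^{t\ell}J$ for $1<\beta\le2$.

**Lemma 3.** Let $m$ qubits share an unnormalized state $\sigma$ with Eve, and measure them in $Z$. For any signs $v_i$ and any $c\le c_t(\lambda)$,

$$
J\le2^{-tcm}\,\mathrm{tr}(\sigma\Gamma),\qquad\Gamma=\bigotimes_{i=1}^m2^{t\lambda\phi_{v_i}}.
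$$

*Proof.* By (J1) we may take the state to be pure, equal to $\sum_z|z\rangle\otimes V|z\rangle$. Put $U=V\Gamma^{1/2}$. As $\Gamma$ is real and symmetric, $\nu:=\mathrm{tr}\,U^\dagger U=\mathrm{tr}(\sigma\Gamma)$. Choose $\sigma_E=UU^\dagger/\nu$. Each $\rho_z$ has rank at most one, and

$$
V^\dagger\sigma_E^{-t}V=\nu^t\,\Gamma^{-1/2}(U^\dagger U)^{1-t}\,\Gamma^{-1/2}.
$$

Let $p=1/t$, and let $x$ range over nonnegative diagonal matrices with $\|x\|_p=1$. Duality of the $\beta$-norm and Hölder's inequality give

$$
J\le\max_x\mathrm{tr}\big(xV^\dagger\sigma_E^{-t}V\big)\le\nu\max_x\|\Gamma^{-1/2}x\,\Gamma^{-1/2}\|_p .
$$

For $m=1$ the last maximum is $2^{-tc_t}$, by Eq. (4).

For larger $m$ we use King's multiplicativity argument [24]. Write $\Gamma=\Gamma_1\otimes\Gamma'$ and $x=\sum_{z=0,1}|z\rangle\langle z|\otimes x_z$. Let $\Gamma'^{-1/2}x_z\Gamma'^{-1/2}=n_zB_z$ with $B_z\ge0$ and $\|B_z\|_p=1$. Put $S=\Gamma_1^{-1/2}\mathrm{diag}(\sqrt{n_0},\sqrt{n_1})$ and $B=\sum_z|z\rangle\langle z|\otimes B_z$. Then $\Gamma^{-1/2}x\Gamma^{-1/2}=SBS^\dagger$, with $S$ acting on the first qubit. The Lieb–Thirring inequality [25] gives

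$$
\mathrm{tr}(SBS^\dagger)^p\le\mathrm{tr}\big[\big((S^\dagger S)^p\otimes1\big)B^p\big]=\mathrm{tr}(S^\dagger S)^p\le2^{-c}\,(n_0^p+n_1^p).
$$

The last step is the case $m=1$. By induction, $n_z\le2^{-tc(m-1)}\|x_z\|_p$, which completes the proof. ∎

The protocol has $N$ rounds. In each, Alice picks a uniform bit and, with probability $p_j$, a setting $j$ with basis $\alpha_j$ and intensity $\mu_j$. One $Z$ setting, denoted $*$, generates the key. The settings of the 4-intensity protocol are an example.

After transmission, Bob announces his $Z$ clicks. Alice announces her settings, and her bits in the rounds with $j\ne*$. Bob then announces the wrong clicks in those rounds. The raw key consists of Alice's bits in the rounds with setting $*$ and a $Z$ click. She sends a syndrome, whose length is fixed by the announcements, and a two-universal verification hash of $\lceil\log(1/\epsilon_c)\rceil$ bits. Their total length is $\mathrm{leak}$. If verification passes, both parties apply strongly two-universal hashing.

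Before the run, fix $t$, $\lambda$, a number $c\le c_t(\lambda)$, and real numbers $a_j,b_j$ with $b_*=0$. A round with setting $j$ receives the weight

$$
\omega=1+a_j\,\mathbb 1[Z\text{ click}]-b_j\,\mathbb 1[\text{wrong click}],
$$

which must be positive for every outcome. Define

$$
P_{jk}=p_j\,\mathrm e^{-\mu_j}\frac{\mu_j^k}{k!},\qquad
A_k^\alpha=\sum_{j:\alpha_j=\alpha}P_{jk}a_j,\qquad
B_k^\alpha=\sum_{j:\alpha_j=\alpha}P_{jk}b_j,
$$

together with $A_k=A_k^Z+A_k^X$ and $U_k=P_{*k}(1+a_*)$. We require

$$
A_0-B_0^Z/2\le U_0(1-2^{-t}), \tag{10}
$$

$$
0\le(1-d_Z)A_1\le U_1(1-2^{-tc}), \tag{11}
$$

$$
g_X(1-d_X)B_1^X\ge g_Z\,\kappa(1-\Delta^2)\,U_1\,2^{-tc}(2^{t\lambda}-1), \tag{12}
$$

$$
A_k^Z,A_k^X\le0\ \ (k\ge2),\qquad B_k^Z\ge0\ \ (k\ge1),\qquad B_k^X\ge0\ \ (k\ge0). \tag{13}
$$

Finally, let $\xi=g_Zd_ZA_1-g_Xd_X\sum_{j:\alpha_j=X}p_jb_j$.

**Theorem 2.** Under (R1)–(R3) and Eqs. (10)–(13), the protocol is $\epsilon_c$-correct and $\epsilon_s$-secret against coherent attacks when the key length is

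$$
\ell=\max\left\{0,\ \left\lfloor\frac{\sum_{i=1}^N\ln\omega_i-N\xi-\ln(1/\epsilon_s)}{t\ln2}-\mathrm{leak}\right\rfloor\right\}. \tag{14}
$$

*Proof.* Correctness follows from the verification hash. For each transcript $\pi$ of the announcements made before error correction, let $J_\pi$ refer to the unnormalized state of the raw key and Eve. Restricting to successful verification only decreases each $\rho_z$. By (J3) and (J4), the secrecy error is at most

$$
\sum_{\pi:\,\ell>0}2^{t(\ell+\mathrm{leak})}J_\pi\le\epsilon_s\,\mathrm e^{-N\xi}\sum_\pi J_\pi\prod_i\omega_i . \tag{15}
$$

It suffices to show that the last sum is at most $\mathrm e^{N\xi}$.

Give Eve a label for each round: the emitted photon number $k$ and, if $k\ge2$, also the basis and the bit. The labels are independent and identically distributed. Given its label, the emitted state is vacuum, half of an entangled pair, or a known state. The setting can therefore be drawn from its conditional distribution after the attack. For fixed labels, Eve prepares some joint state of all rounds, and each round is then measured separately.

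A raw-key bit is of one of three kinds.

1. If $k=0$, the bit is uniform and independent, and contributes a factor $2^{-t}$ by (J2).
2. If $k=1$ and a photon was registered, we apply the instrument of Lemma 1 and give $v$ to Eve.
3. In every other case we give Eve the bit.

Eve also learns which kind occurred. Apply (J1), and then Lemma 3 to the bits of the second kind. The last sum in Eq. (15) is at most the average over labels of $\mathrm{tr}[\rho\bigotimes_i\Omega_i]$, where $\rho$ is the joint state. The operator $\Omega_i\ge0$ is the sum of the measurement operators of round $i$, each multiplied by its weight $\omega$. For key bits of the first kind the operator carries the extra factor $2^{-t}$. For the second kind, $g_Z\mathsf Y$ is replaced by

$$
g_Z\,2^{-tc}\Big[\mathsf Y+(2^{t\lambda}-1)\sum_v\Lambda_v(\phi_v)\Big].
$$

Let $P_k=\sum_jP_{jk}$. For $k=0$, a $Z$ click is wrong with probability one half. Equations (1), (10) and (13) give

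$$
P_0\Omega=P_0+\big[A_0-B_0^Z/2-U_0(1-2^{-t})\big]\mathsf C-B_0^X\mathsf W\le P_0-g_Xd_XB_0^X .
$$

For $k=1$, drop the nonpositive term containing $B_1^Z$ and use Eqs. (1) and (2):

$$
\begin{aligned}
P_1\Omega\le{}&P_1+g_Zd_ZA_1-g_Xd_XB_1^X+g_Z\big[(1-d_Z)A_1-U_1(1-2^{-tc})\big]\mathsf Y\\
&+\big[g_Z\kappa(1-\Delta^2)U_12^{-tc}(2^{t\lambda}-1)-g_X(1-d_X)B_1^X\big]\mathsf T .
\end{aligned}
$$

Both brackets are nonpositive, by Eqs. (11) and (12).

For $k\ge2$, Eq. (13) shows that the $Z$-click terms and the wrong $Z$-click terms are nonpositive. A wrong $X$ click has probability at least $g_Xd_X$ on every input. The four labels with photon number $k$ thus contribute at most $P_k-g_Xd_XB_k^X$ to the average of $\|\Omega\|$.

Summing over $k$, the average of $\|\Omega\|$ is at most $1+\xi$. Since the labels are independent, the sum in question is at most $(1+\xi)^N\le\mathrm e^{N\xi}$. ∎

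**Final key rate.** Theorem 2 attains the entropy of Theorem 1. Take $Z$ intensities $\mu=\mu_*,\nu,0$ and $X$ intensities $\nu,0$. Set $b_j=0$ on $Z$, $a_j=0$ on $X$, and $c=c_t(\lambda)$. Fix the five remaining weights by $A_2=B_0^X=0$ and by equality in Eq. (10), the upper bound of Eq. (11), and Eq. (12). For small $t$ the weights are $O(t)$, and for $k\ge2$

$$
A_k=A_1\frac{\mu\nu\,(\nu^{k-2}-\mu^{k-2})}{(\mu-\nu)\,k!}\le0,\qquad B_k^X=B_1^X\frac{\nu^{k-1}}{k!}\ge0 .
$$

Equation (13) therefore holds, and these terms sum to $O(\nu t)$. For a memoryless honest channel with vacuum yield $s_0$,

$$
\frac{\mathbb E[\ln\omega]-\xi}{t\ln2}=p_*\mathrm e^{-\mu}\big\{s_0+\mu g_Z[c_t\,y-\lambda\kappa(1-\Delta^2)w]\big\}+O(\nu)+O(t).
$$

Take $t=N^{-1/2}$ and $N\to\infty$, then $\nu\to0$ and $p_*\to1$. Lemma 2 and Eq. (7) show that $\ell/N$ approaches

$$
R=\mathrm e^{-\mu}s_0+\mu\,\mathrm e^{-\mu}g_Z\,y\,\Phi_\Delta(\kappa w/y)-fS_*h(E_*) \tag{16}
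$$

whenever this is positive. Here $S_*$ and $E_*$ are the signal gain and error rate, and $f$ is the error-correction inefficiency.

## Experiment

We apply Eq. (14) to the published counts of Ref. [3] at 87 km and 126 km, for which $\eta_Z/\eta_X=10$. That receiver is passive, and its $X$ arm takes a fraction $q_X=0.24$ or $0.55$ of the light. We let Eve vary each of the four efficiencies by $\pm5\%$ around its nominal value. This gives $\Delta=0.05$, and (R2) holds for

$$
\kappa\ge10\cdot\frac{1-q_X}{q_X}\cdot\frac{1.05}{0.95}.
$$

We take $d_X=2\times10^{-7}$, below the reported dark-count probability of $2.5\times10^{-7}$. The values of $d_Z$ in Table II exceed the background implied by the reported dark counts and afterpulse rate. We use $N=10^{10}$, $f=1.14$ and $\epsilon_s=\epsilon_c=10^{-10}$. For $\lambda=4$, Eq. (5) allows $c=0.907$.

This evaluation illustrates the formula and does not certify the 2019 keys. The tolerances are our assumptions, and we read the published error counts as wrong-click counts. The weights were chosen with the mean counts in view, whereas a real run must fix them beforehand. Afterpulse correlations and dead time lie outside our model, as they lie outside the security analysis of Ref. [3].

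## Results

We first compare with the bound of Refs. [14,15]. Consider an active receiver with all efficiencies in $[\eta(1-\Delta),\eta(1+\Delta)]$, and put $r=(1-\Delta)/(1+\Delta)$. Suppose that dark counts and double clicks are negligible, the two bases show equal yields, and the single-photon $X$ error rate is $e$. That bound then certifies, asymptotically,

$$
1-h\Big(\frac er+\delta'\Big),\qquad\delta'=\frac{4(1-\sqrt r)}r, \tag{17}
$$

bits per single-photon detection, or zero once the argument reaches $1/2$. Our assumptions hold with $\kappa=1/r$, and Eqs. (8) and (9) certify at least

$$
1-h\Big(\frac er\Big)-\log\frac{1+\Delta^2}{1-\Delta^2}. \tag{18}
$$

Equation (18) is strictly larger whenever $\Delta>0$ and Eq. (17) is positive. To see this, note that $\delta'\ge4\Delta$, so positivity forces $\Delta<1/8$. Concavity of $h$ gives

$$
h(e/r+\delta')-h(e/r)\ge1-h(\tfrac12-\delta')\ge32\Delta^2/\ln2,
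$$

while the last term of Eq. (18) is below $3\Delta^2/\ln2$ in magnitude.

**Table I.** Certified bits per single-photon detection at $e=2\%$, before error correction.

| $\Delta$ | 0 | 0.01 | 0.05 | 0.10 | 0.20 |
|---|---|---|---|---|---|
| Refs. [14,15], Eq. (17) | 0.86 | 0.67 | 0.21 | 0.00 | 0 |
| This work, Eq. (18) | 0.86 | 0.86 | 0.84 | 0.81 | 0.69 |

On a noiseless channel, Theorem 1 gives $h\big(\frac{1-\Delta}2\big)=1-O(\Delta^2)$, which is positive for every $\Delta<1$. This improves on the value $1-\Delta$ of Ref. [12] and equals the upper bound from the time-shift attack [5,13]. A known basis asymmetry costs nothing asymptotically, because it cancels in the product $\kappa w/y$.

Table II gives the finite-key evaluation. Equations (10)–(12) can be checked by substitution. For Eq. (13) it suffices to check $A_2^Z\le0$, since $\mu_{Z_2}>\mu_{Z_1}$ and all $b_j\ge0$.

**Table II.** Equation (14) at the mean counts of Ref. [3]. The key setting is $Z_2$, and unlisted weights are zero.

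| | 87 km | 126 km |
|---|---|---|
| $(\mu,p)$ for $Z_2$ | (0.453, 0.693) | (0.429, 0.288) |
| $(\mu,p)$ for $Z_1$ | (0.041, 0.143) | (0.065, 0.387) |
| $(\mu,p)$ for $X_1$ | (0.206, 0.132) | (0.204, 0.291) |
| $(\mu,p)$ for $X_2$ | (0.714, 0.032) | (0.560, 0.034) |
| $Z_2$ clicks, errors | 2308003.1, 44795.7 | 93277.2, 2241.6 |
| $Z_1$ clicks, errors | 46308.4, 2785.2 | 21229.4, 1588.0 |
| Wrong clicks for $X_1$, $X_2$ | 441.9, 159.6 | 727.7, 92.9 |
| $\kappa$, $d_Z$ | 35, $5\times10^{-6}$ | 9.05, $10^{-6}$ |
| $t\ln2$ | $3\times10^{-4}$ | $4\times10^{-3}$ |
| $a_{Z_2}$ | $-2.71\times10^{-5}$ | $-6.44\times10^{-4}$ |
| $a_{Z_1}$, $b_{Z_1}$ | 0.0106, 0.0192 | 0.0145, 0.0243 |
| $b_{X_1}$, $b_{X_2}$ | 0.234, 0.285 | 0.167, 0.330 |
| $\sum_i\ln\omega_i$ | 201.0 | 36.9 |
| $-N\xi$ | 77.3 | 116.7 |
| leak | $3.634\times10^5$ | $1.742\times10^4$ |
| $\ell/N$, this work | $4.87\times10^{-5}$ | $1.52\times10^{-6}$ |
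| Rate reported in Ref. [3] | $3.16\times10^{-5}$ | $2.62\times10^{-7}$ |

The rates are 1.5 and 5.8 times those reported, although Eve now also controls the efficiencies within the stated tolerance. This gain relies on calibration that Ref. [3] does not use in its bound, chiefly the floor $d_X$. With $d_X=0$, the same weights give $2.2\times10^{-5}$ at 87 km and no key at 126 km. The comparison in Table I uses no such floor.

## Conclusion

We have determined the worst-case single-photon entropy of BB84 under bounded basis asymmetry and bounded, mode-dependent bit mismatch. The result is exact up to a correction of order $d_Z\log(1/d_Z)$ per detection. It covers active and passive receivers and arbitrary photon numbers, and an explicit finite-key formula attains it against coherent attacks. The additive first-order mismatch penalty of earlier proofs is therefore unnecessary.

Optimality refers to the class (R1)–(R3) and to the statistics used here. More detailed calibration, combined with the correct $X$ counts, may allow a higher rate. Detector memory and source flaws are not treated.
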